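# Commutators and cyclic algebras over $p$-adic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saltman proved that a division algebra of prime degree $q\ne p$ over the function field of a $p$-adic curve is cyclic. We give a short proof. Up to sign, the element whose $q$-th root splits the algebra is the reduced norm of a commutator $ab-ba$, and $a$ and $b$ are found by applying the Chinese remainder theorem twice to a maximal order. No assumption on roots of unity is made.

## Introduction

Let $K$ be a finite extension of $\mathbb Q_p(t)$, and let $D$ be a division algebra with center $K$ and prime degree $q\neq p$. Saltman [S1, Theorem 5.1] showed that $D$ is cyclic, whether or not $K$ contains the $q$-th roots of unity. The purpose of this paper is to give a simpler proof of that theorem (3.2).

Saltman regards $K$ as the function field of a regular surface $S$ over $\mathbb Z_p$, and builds a function $f$ whose $q$-th root splits all the ramification of $D$. To do so he classifies the nodes of the ramification locus and blows up to break certain loops in its dual graph. He then makes the residual Brauer classes vanish compatibly, and corrects $f$ using a modified Picard group. The method was extended to other surfaces in [S2] and [Hu]. Brussel [B] gave a second proof, in which a cyclic extension is constructed on the closed fiber by a Grunwald–Wang theorem and lifted by the machinery of [BMT]. That proof also classifies nodes and breaks loops. In degrees $2$, $3$ and, by [BV], $5$, cyclicity is known over every field.

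We keep the outer frame of Saltman's proof: once $K(f^{1/q})$ splits all the ramification, classical theorems of Grothendieck and Albert finish the argument. The difference is that we take $f$ from $D$ itself. Suppose $D$ ramifies at a valuation $v$, and the residue of $a\in D$ is not a scalar. Then *every* nonzero commutator $x=ab-ba$ has nonintegral value, and it follows that the $q$-th root of $\pm\mathrm{Nrd}(x)$ splits $D$ over the completion. One element $a$ deals in this way with all the valuations over all but finitely many points of the ramification locus. Since $a$ and $b$ play symmetric roles, $b$ can be used for the points that remain. At certain nodes no such element exists, and there we prescribe $a$ and $b$ together.

The construction uses no residual classes, Picard groups, dual graphs, or lifting from the closed fiber. It needs no normal form for the Brauer class at a point, and no blowing up beyond normal crossings. We use no result of [S1]. That paper also has a separate criterion for a class of order $q$ to have index $q$ (Corollary 5.2 there), which we do not reprove.

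Some of the ingredients have antecedents. The commutators $ab-ba$ with $a$ fixed are a traditional place to look for elements whose characteristic coefficients vanish; see [RS] and [BV]. We need the coefficients only to be small. Lemma 1.1 is a form of the classical argument that totally and tamely ramified extensions are radical. Lemma 2.3 belongs to the local theory of maximal orders on surfaces, for which see [Ar] and [CI]; we prove it directly with the trace form.

The rest of this introduction recalls the standard facts we need. Section one concerns a single valuation, section two a single closed point, and section three proves the theorem.

Throughout, $q$ is a prime and $D$ is a division algebra of degree $q$ over its center $K$, a field of characteristic different from $q$. We put $[a,b]=ab-ba$, and write the reduced characteristic polynomial of $x\in D$ as
$$\chi_x(T)=T^q+c_1(x)T^{q-1}+\dots+c_q(x).$$
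Thus $c_1=-\mathrm{Trd}$ and $c_q=(-1)^q\,\mathrm{Nrd}$. We begin with Albert's criterion [A, Ch. XI, §4].

**Proposition 0.1.** *If a field $K(f^{1/q})$ of degree $q$ over $K$ splits $D$, then $D$ is cyclic.*

*Proof.* Let $K'=K(\mu_q)$, whose degree $d$ over $K$ is prime to $q$. The Kummer extension $K'(f^{1/q})$ splits $D\otimes K'$, so $[D\otimes K']=\psi\cup(f)$ for some $\psi\in H^1(K',\mathbb Z/q)$. By the projection formula, $d[D]=\mathrm{cor}(\psi)\cup(f)$. So $[D]$ is the class of a cyclic algebra of degree $q$. ∎

Let $v:K^*\to\mathbb Z$ be a discrete valuation, with ring $\mathcal O_v$, completion $K_v$, and residue field $F_v$ of characteristic different from $q$. We say $D$ is **unramified** at $v$ if $[D]\in\mathrm{Br}(\mathcal O_v)$, or equivalently if $D$ contains an Azumaya $\mathcal O_v$-order. This holds whenever $K_v$ splits $D$. The ramified case is described by the usual theory of tame division algebras ([JW], [R]).

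**Proposition 0.2.** *Suppose $D$ is ramified at $v$. Then $D_v=D\otimes K_v$ is a division algebra, and $v(x)=v(\mathrm{Nrd}\,x)/q$ is a valuation on $D_v$ and on $D$, with value group $\frac1q\mathbb Z$. The valuation ring of $D$ is its unique maximal $\mathcal O_v$-order. The residue ring $L_v$ is a field, cyclic of degree $q$ over $F_v$. Conjugation by an element of value $1/q$ induces a generator of $\mathrm{Gal}(L_v/F_v)$.*

In this situation $\chi_x$ is a power of the minimal polynomial of $x$ over $K_v$. This has two consequences, which we use freely. First, all roots of $\chi_x$ have value $v(x)$, so
$$v(c_i(x))\ge i\,v(x).$$
Second, if $v(x)\geq0$, then by Hensel's lemma $\chi_x$ reduces to the characteristic polynomial of the residue $\bar x$ in $L_v/F_v$. In particular, $\mathrm{Trd}$ and $\mathrm{Nrd}$ reduce to the trace and norm of $L_v/F_v$.

By resolution of singularities [L], every finite extension of $\mathbb Q_p(t)$ has a **regular model**. By this we mean a regular integral scheme of dimension two, flat and projective over $\mathbb Z_p$, with that function field. Any divisor on a regular model can be given regular components and normal crossings by blowing up. The only arithmetic input is Grothendieck's theorem that such a model has trivial Brauer group ([G, §3]; see also [CTOP, §1]). Combined with purity [AG], it reads as follows.

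**Theorem 0.3.** *Let $Y$ be a regular model of a finite extension $M$ of $\mathbb Q_p(t)$. An element of $\mathrm{Br}(M)$ that is unramified at every prime divisor of $Y$ is zero.*

## Section One: Almost Kummer elements

In this section $v$ is a discrete valuation, of residue characteristic different from $q$, at which $D$ ramifies. Call $x\in D^*$ **almost Kummer** at $v$ if
$$v(c_i(x))>i\,v(x)\qquad\text{for }0<i<q.$$

**Lemma 1.1.** *Suppose $x$ is almost Kummer at $v$, and set $f=-c_q(x)$. Then $K_v(f^{1/q})$ is a field of degree $q$ over $K_v$ that splits $D$.*

*Proof.* The equation $\chi_x(x)=0$ gives $f=x^q(1+\epsilon)$, with $\epsilon\in K_v(x)$ and $v(\epsilon)>0$. By Hensel's lemma in the field $K_v(x)\subset D_v$, we have $f=y^q$ for some $y$ with $v(y-x)>v(x)$.

Both $\mathrm{Trd}(x)$ and $\mathrm{Trd}(y-x)$ have value greater than $v(x)=v(y)$, and hence so does $\mathrm{Trd}(y)$. A central $y$ would have trace $qy$, so $y\notin K_v$. As $q$ is prime, $K_v(y)$ is a maximal subfield of $D_v$. ∎

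The next lemma is the reason for using commutators. It imposes no integrality condition on $b$.

**Lemma 1.2.** *Suppose $a\in D$ has $v(a)\ge0$ and $\bar a\notin F_v$. Then every nonzero commutator $x=[a,b]$ is almost Kummer at $v$.*

*Proof.* We claim $v(x)\notin\mathbb Z$. If not, multiply $b$ by an element of $K^*$ so that $v(x)=0$. For all $j\geq 0$ we have
$$\mathrm{Trd}(a^jx)=\mathrm{Trd}(a^{j+1}b)-\mathrm{Trd}(a^jba)=0,$$
and so $\mathrm{Tr}_{L_v/F_v}(\bar a^j\bar x)=0$. The extension $L_v/F_v$ is separable of prime degree, so the $\bar a^j$ span it and its trace form is nondegenerate. Hence $\bar x=0$, a contradiction.

It follows that $i\,v(x)\notin\mathbb Z$ for $0<i<q$. Since $c_i(x)\in K$, the inequality $v(c_i(x))\ge i\,v(x)$ must be strict. ∎

## Section Two: The order at a closed point

In this section $S$ is a regular integral Noetherian scheme with function field $K$. We assume that $q$ is invertible on $S$, that all closed points have codimension two, and that every finite set of points lies in an affine open subset.

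Let $C$ be the ramification locus of $D$, that is, the union of the prime divisors at which $D$ ramifies. We assume $C$ is nonempty, with regular components and normal crossings. So at a closed point $P\in C$, the maximal ideal $\mathfrak m_P$ has generators $\pi,\delta$ such that $C$ is defined by $\pi$ or by $\pi\delta$. In the second case $P$ is a **node**. There are finitely many nodes.

Fix a sheaf $\Lambda$ of maximal orders in $D$. We recall its construction and properties [AG]. Extend $D$ to an Azumaya algebra over a nonempty open set, and choose a maximal order at each of the finitely many prime divisors outside that set. The sections of $\Lambda$ over an open set $U$ are the elements lying in the resulting order at every prime divisor that meets $U$. This sheaf is coherent and reflexive, hence locally free. It is Azumaya on $S-C$. At the generic point of a component of $C$ it is the valuation ring of 0.2.

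The $c_i$ are polynomials over $\mathcal O_{S,P}$ in the coordinates with respect to a basis of $\Lambda_P$, because the generic element is integral and polynomial rings over $\mathcal O_{S,P}$ are normal. So elements congruent modulo $\mathfrak m_P^n\Lambda_P$ have characteristic polynomials congruent modulo $\mathfrak m_P^n$.

**Definitions.** Let $P\in C$ be a closed point. An element $a\in D$ is **spread** at $P$ if $a\in\Lambda_P$ and $\chi_a$ is not the $q$-th power of a linear polynomial modulo $\mathfrak m_P$. The second condition says that some coefficient of
$$\chi_a(T)-\bigl(T+c_1(a)/q\bigr)^q\tag{1}$$
is a unit at $P$. Thus being spread is an open condition on $P$. A pair $a,b\in D$ is **good** at $P$ if one of the following holds.

i) At least one of $a$, $b$ is spread at $P$.

ii) $P$ is a node, $a,b\in\Lambda_P$, and $\mathrm{Nrd}[a,b]\notin\mathfrak m_P^3$.

**Lemma 2.1.** *Let $P$ be a node, $R=\mathcal O_{S,P}$, and $a,b\in\Lambda_P$. Then $c_i([a,b])\in\pi\delta R$ for all $i$. In particular, ii) holds if and only if $\mathrm{Nrd}[a,b]\in\pi\delta R^*$.*

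*Proof.* The residue rings of $D$ at $\pi$ and at $\delta$ are commutative, so $[a,b]$ has positive value at both primes. Hence each $c_i([a,b])$ is divisible by $\pi$ and by $\delta$. The last sentence follows because $\pi\delta\in\mathfrak m_P^2-\mathfrak m_P^3$. ∎

**Proposition 2.2.** *Suppose the pair $a,b$ is good at every closed point of $C$, and $x=[a,b]\ne0$. Then $x$ is almost Kummer at every discrete valuation $v$ that is centered on $S$ and at which $D$ ramifies.*

*Proof.* The center of $v$ lies on $C$, because $\Lambda$ is Azumaya elsewhere. Let $P$ be a closed point in the closure of the center, so that $R=\mathcal O_{S,P}\subset\mathcal O_v$. Elements of $\Lambda_P$ are integral over $R$, and so have nonnegative value.

In case i) we may assume $a$ is spread, since interchanging $a$ and $b$ only changes the sign of $x$. Some coefficient of (1) is a unit of $R$, hence of $\mathcal O_v$. Therefore the characteristic polynomial of $\bar a\in L_v$ is not the $q$-th power of a linear polynomial. So $\bar a\notin F_v$, and 1.2 applies.

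In case ii) we have $v(\pi\delta)>0$, as the center lies on $C$. By 2.1, for $0<i<q$,
$$v(c_i(x))\ge v(\pi\delta)=q\,v(x)>i\,v(x).\qquad∎$$

We next show that good pairs exist at each point. Fix a closed point $P\in C$ and parameters $\pi,\delta$ as above, and set $R=\mathcal O_{S,P}$ and $A=\Lambda_P$. The ring $\bar R=R/\pi R$ is a discrete valuation ring with prime element $\delta$. Let $F$ be its fraction field, and let $L/F$ be the residue field of $D$ at $\pi$. A bar denotes the residue map $A_{(\pi)}\to L$. Let $B$ be the integral closure of $\bar R$ in $L$, and $\mathfrak r$ the Jacobson radical of $B$. Finally, put
$$J=A\cap\mathrm{rad}\,A_{(\delta)}.$$
If $P$ is a node, $J$ consists of the elements of $A$ of positive value at $\delta$. Otherwise $A_{(\delta)}$ is Azumaya and $J=\delta A$. In both cases $c_i(J)\subset\delta R$ for all $i$.

**Lemma 2.3.** *We have $\bar A=B$ and $\bar J=\mathfrak r$.*

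*Proof.* For a full $\bar R$-lattice $V\subset L$, put
$$V^\#=\{\beta\in L:\mathrm{Tr}_{L/F}(\beta V)\subset\delta\bar R\}.$$
Since $L/F$ is separable, $V^{\#\#}=V$. The ring $\bar A$ is a full lattice contained in $B$. So it suffices to prove the inclusions
$$\bar J\subset\mathfrak r\subset B^\#\subset\bar A^\#\subset\bar J.$$
The first holds because $y\in J$ implies $\bar y^q\in\delta B$. The second holds because elements of $\mathfrak r$ act nilpotently on $B/\delta B$. The third is clear.

For the fourth, let $\beta\in\bar A^\#$. Since $A$ is free over $R$, the linear map $A\to\delta\bar R$ given by $z\mapsto\mathrm{Tr}(\beta\bar z)$ lifts to a linear map $A\to\delta R$. The lift is $z\mapsto\mathrm{Trd}(yz)$ for some $y\in D$. After localizing, we have
$$\mathrm{Trd}(yA_{\mathfrak p})\subset\delta R_{\mathfrak p}\quad\text{for every prime }\mathfrak p\text{ of }R,\tag{2}$$
$$\overline{\mathrm{Trd}(yz)}=\mathrm{Tr}(\beta\bar z)\quad\text{for all }z\in A_{(\pi)}.\tag{3}$$
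We check that $y\in J$ at each prime $\mathfrak p$ of height one.

a) If $D$ is unramified at $\mathfrak p$, the trace form of $A_{\mathfrak p}$ is unimodular. So (2) gives $y\in\delta A_{\mathfrak p}$.

b) Let $\mathfrak p=(\pi)$. If $y$ had negative value, then $z=y^{-1}$ would lie in $A_{(\pi)}$ with $\bar z=0$, and (3) would give $q=0$ in $F$. So $y\in A_{(\pi)}$.

c) Let $\mathfrak p=(\delta)$, with $P$ a node. If $y$ had value at most $0$, then $y^{-1}\in A_{(\delta)}$, and (2) would give $q\in\delta R_{(\delta)}$. So $y$ has positive value.

As $A=\bigcap A_{\mathfrak p}$, we conclude that $y\in J$. Now (3) says that $\mathrm{Tr}(\bar y\bar z)=\mathrm{Tr}(\beta\bar z)$ for all $\bar z\in L$. Hence $\beta=\bar y\in\bar J$. ∎

**Proposition 2.4.** *Either $\Lambda_P$ contains an element spread at $P$, or $P$ is a node and some pair $a,b\in\Lambda_P$ satisfies ii).*

*Proof.* Since $L/F$ is Galois of prime degree $q$, and $q$ is invertible in $\bar R$, the extension $B/\bar R$ is either étale or totally and tamely ramified. In the first case $B/\delta B$ is reduced of dimension $q$ over $R/\mathfrak m_P$. The characteristic polynomial of a nonscalar element of $B/\delta B$ is then not the $q$-th power of a linear polynomial. By 2.3 such an element lifts to $A$, and the lift is spread.

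Assume now that $A$ has no spread element, so that $B/\bar R$ is totally ramified. By 2.3 there is an $a\in J$ such that $\bar a$ is a prime element of $B$. As $\bar a\notin\delta B$, we have $J\neq\delta A$, and so $P$ is a node. The element $\mathrm{Nrd}(a)$ lies in $\delta R$, and modulo $\pi$ it is $\mathrm N_{L/F}(\bar a)$, a prime element of $\bar R$. Thus $\mathrm{Nrd}(a)\in\delta R^*$.

The same argument with $\pi$ and $\delta$ interchanged gives $b\in A$ with $\mathrm{Nrd}(b)\in\pi R^*$. This $b$ has value $1/q$ at $\pi$, so conjugation by $b$ induces a generator $\sigma$ of $\mathrm{Gal}(L/F)$. The element
$$z=[a,b]\,b^{-1}=a-bab^{-1}\in A_{(\pi)}$$
has residue $\bar a-\sigma(\bar a)$. By tameness $\sigma(\bar a)/\bar a\not\equiv1\pmod{\mathfrak r}$, so $\bar z$ is again a prime element of $B$. Therefore
$$\mathrm{Nrd}[a,b]/\pi=\mathrm{Nrd}(z)\cdot\bigl(\mathrm{Nrd}(b)/\pi\bigr)$$
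reduces modulo $\pi$ to a prime element of $\bar R$. By 2.1 the left side lies in $\delta R$, so it lies in $\delta R^*$. This is ii). ∎

## Section Three: The main theorem

We first split the ramification. This step works for any $S$ as in section two.

**Theorem 3.1.** *Let $S$ and $D$ be as in section two. There are $a,b\in D$ such that, with $f=(-1)^{q-1}\mathrm{Nrd}[a,b]$, the extension $M=K(f^{1/q})$ has degree $q$ and $D\otimes M$ is unramified at every discrete valuation of $M$ centered on $S$.*

*Proof.* For each closed point $P\in C$, choose $a_P,b_P\in\Lambda_P$ by 2.4. If there is a spread element, take $a_P=b_P$ to be one. Otherwise take a pair satisfying ii).

A finite set of closed points lies in an affine open set $U$. By the Chinese remainder theorem, $\Lambda(U)$ surjects onto the product of the $\Lambda_P/\mathfrak m_P^3\Lambda_P$ over that set. We use this twice.

Let $\Sigma$ be a finite set of closed points of $C$ that contains all the nodes, and contains a non-nodal point of each component that has one. Choose $a$ with
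$$a\equiv a_P\pmod{\mathfrak m_P^3\Lambda_P}\qquad\text{for }P\in\Sigma.$$
On a component with a non-nodal closed point, $a$ is spread at one point, hence at all but finitely many. The other components have only finitely many closed points. So the set $\Sigma'$, consisting of $\Sigma$ and the closed points of $C$ where $a$ is not spread, is finite. Choose $b$ with
$$b\equiv b_P\pmod{\mathfrak m_P^3\Lambda_P}\qquad\text{for }P\in\Sigma'.$$

The pair $a,b$ is good at every closed point $P\in C$. Indeed, if $P\notin\Sigma'$, then $a$ is spread at $P$. If $P\in\Sigma'$ and $b_P$ is spread, then so is $b$. In the remaining case $P$ is a node, so both congruences hold at $P$, and $a,b$ inherits ii) from $a_P,b_P$.

We can also arrange that $x=[a,b]\neq0$. At a point of $\Sigma$, either $a$ is spread or ii) holds, so $a\notin K$. The allowed choices of $b$ contain a coset of an additive subgroup that spans $D$ over $K$. So they do not all commute with $a$.

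Now $f=-c_q(x)$. By 2.2 and 1.1, $K_v(f^{1/q})$ has degree $q$ and splits $D$ whenever $v$ is centered on $S$ and $D$ ramifies at $v$. Taking for $v$ the valuation of a component of $C$ shows that $[M:K]=q$.

Let $w$ be a discrete valuation of $M$ centered on $S$, and let $v$ be the discrete valuation of $K$ below it. If $D$ is unramified at $v$, then $D\otimes M$ is unramified at $w$. If $D$ is ramified at $v$, then $M_w=K_v(f^{1/q})$ splits $D$, and again $D\otimes M$ is unramified at $w$. ∎

**Theorem 3.2 (Saltman).** *Let $K$ be a finite extension of $\mathbb Q_p(t)$ and let $q\ne p$ be a prime. Every class of index $q$ in $\mathrm{Br}(K)$ is represented by a cyclic algebra of degree $q$.*

*Proof.* Let $D$ be the division algebra in the class. Choose a regular model of $K$ and a divisor outside which $D$ extends to an Azumaya algebra. Blow up until the total transform of this divisor has regular components and normal crossings, and call the result $S$. The ramification locus of $D$ on $S$ lies in that transform, and it is nonempty by 0.3. As $S$ is projective over $\mathbb Z_p$ and $q\neq p$, all the assumptions of section two hold.

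Let $M=K(f^{1/q})$ be given by 3.1, and let $Y$ be a regular model of $M$. The valuation ring of any prime divisor of $Y$ contains $\mathbb Z_p$, so the valuation is centered on $S$ by properness. Thus $D\otimes M$ is unramified at every prime divisor of $Y$. By 0.3 the field $M$ splits $D$, and by 0.1 the algebra $D$ is cyclic. ∎

**Remark.** If $\mu_q\subset K$, the extension in 3.1 is cyclic. So 3.1 also gives, for algebras of degree $q$, the splitting of ramification over general surfaces obtained in [S2, Theorem 7.13].
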